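\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Om}{\Omega}
\newcommand{\fg}{\mathfrak{g}}

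\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\title{Logarithmic $G$-Structures in Picard Number One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth complex projective variety of dimension $n$ and let $\Delta\ne0$ be a simple normal crossing divisor. Assume that $K_X$ and the components of $\Delta$ are proportional to an ample class, as is automatic in Picard number one. We classify the pairs for which $T_X(-\log\Delta)$ has an irreducible reductive structure group not containing $\SL_n$. They are $\PP^n$ with at most $n+1$ hyperplanes, and $\PP^m\times\PP^m$ with the incidence divisor. In particular, this solves the logarithmic Kobayashi--Ochiai problem in Picard number one, for all groups and for every sign of $K_X+\Delta$. For any other pair, $T_X(-\log\Delta)$ is the sum of a trivial bundle and a bundle whose holonomy contains the special linear group. When the boundary consists of hyperplane sections, a nonzero trivial summand forces $X$ to be dual defective. We also prove that the Atiyah bundle of an ample line bundle is indecomposable on every projective manifold other than projective space.
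\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A holomorphic $G$-structure is a reduction of the structure group of the tangent bundle to a subgroup $G\subset\GL_n(\C)$. Conformal, symplectic and Grassmannian structures are the basic examples in which $G$ is reductive and irreducible. The problem of finding the projective manifolds that carry such structures goes back to Kobayashi and Ochiai \cite{KO81,KO82}, who treated the K\"ahler--Einstein case for structures modeled on Hermitian symmetric spaces. Ye \cite{Ye94} showed that a conformal manifold with non-nef canonical class is a quadric. Hwang and Mok \cite{HM97} then dealt with all groups at once: a uniruled projective manifold with a proper irreducible reductive structure group is Hermitian symmetric. Reducible groups correspond to splittings of the tangent bundle, which were studied by Beauville \cite{Beauville00}.

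For a simple normal crossing pair $(X,\Delta)$, the corresponding problem concerns $T_X(-\log\Delta)$. It has been approached one geometry at a time. Lima and Pereira \cite{LP14} proved that a Fano manifold of Picard number one and dimension at least four with a nondegenerate logarithmic two-form is projective space with its toric boundary. Langer \cite{Langer24} described the elementary contractions of logarithmic contact pairs, and Corr\^ea and Massarenti \cite{CM26} studied those of logarithmic conformal pairs. Contractions give little information in Picard number one. That case is deferred in \cite{Langer24}, and in \cite{CM26} it remains as an unclassified branch, with one known example.

We solve the problem for all groups in Picard number one, and more generally for the following pairs.

\begin{definition}
A \emph{proportional pair} is a smooth connected complex projective variety $X$ of dimension $n\ge2$ with a simple normal crossing divisor $\Delta=\Delta_1+\cdots+\Delta_k$, $k\ge1$, such that the classes of $K_X$ and of the irreducible components $\Delta_i$ in $H^2(X,\Q)$ are rational multiples of one ample class.
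\end{definition}

There are two models. A \emph{linear pair} is $\PP^n$ with $k$ hyperplanes in general position, $1\le k\le n+1$. An \emph{incidence pair} is $\PP^m\times\PP^m$, $m\ge2$, with a smooth divisor of bidegree $(1,1)$. Set
$$
T_k:=\{\diag(tI_{n+1-k},I_{k-1}):t\in\C^*\}\subset\GL_n,
$$
and write $\GSp_n$ for the group of symplectic similitudes.

\begin{theorem}\label{thm:irreducible}
Let $(X,\Delta)$ be a proportional pair of dimension $n$. Let $G\subset\GL_n$ be a reductive subgroup which does not contain $\SL_n$ and whose identity component acts irreducibly. Then the structure group of $T_X(-\log\Delta)$ reduces to $G$ if and only if one of the following holds:
\begin{enumerate}
\item $(X,\Delta)$ is a linear pair with $k$ hyperplanes, and $G$ contains a conjugate of $T_k$;
\item $(X,\Delta)$ is an incidence pair, and $G$ is conjugate to $\GSp_n$.
\end{enumerate}
\end{theorem}

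No integrability is assumed, and $K_X+\Delta$ may have any sign. Theorem~\ref{thm:irreducible} comes from a statement about all reductive groups. A vector bundle $F$ on a projective manifold has a smallest reductive structure group, unique up to conjugacy \cite{Bogomolov94}. We call it the \emph{holonomy} of $F$ and denote it by $\Hol(F)$.

\begin{theorem}\label{thm:holonomy}
Let $(X,\Delta)$ be a proportional pair of dimension $n$ with $k$ boundary components, and set $E:=T_X(-\log\Delta)$. Exactly one of the following holds:
\begin{enumerate}
\item $(X,\Delta)$ is a linear pair, and $\Hol(E)=T_k$;
\item $(X,\Delta)$ is an incidence pair, and $\Hol(E)=\GSp_n$;
\item $E\simeq E_0\oplus\OO_X^{\oplus b}$, where $0\le b\le\min(k-1,n-2)$ and $\Hol(E_0)\supset\SL_{n-b}$.
\end{enumerate}
\end{theorem}

In case (3) one has $b=0$ when $\Delta$ is smooth. The trivial summand cannot be omitted in general: it occurs on $\Gr(2,2l+1)$ with two general hyperplane sections. We show that, for boundaries made of hyperplane sections, $b>0$ forces $X$ to be dual defective. We do not list all pairs with $b>0$; by Theorem~\ref{thm:irreducible}, none of them carries a special irreducible structure.

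The main step in the reducible case holds for an arbitrary polarized manifold $(S,L)$. Let $\At(L)$ be the Atiyah bundle of $L$, the extension of $T_S$ by $\OO_S$ with class $c_1(L)$.

\begin{theorem}\label{thm:atiyah}
Let $L$ be an ample line bundle on a connected projective manifold $S$ of dimension $d\ge1$. If $\At(L)$ is decomposable, then $S\simeq\PP^d$.
\end{theorem}

The proofs take place along the boundary. On a smooth ample boundary, the logarithmic tangent bundle restricts to the Atiyah bundle of the normal bundle. A splitting of this bundle cuts the Euler field into two pieces. One of them produces a $\C^*$-action with two fixed components, and this action identifies the boundary with projective space. For an irreducible group, the symmetry of the Atiyah class gives either a logarithmic connection or a twisted symplectic form. In the first case the residue determines the Chern classes of the boundary. In the second, self-duality turns forms into vector fields, to which Wahl's theorem applies; this device is used in \cite{LP14} and \cite{CM26}. Pairs with several components are handled by restriction to a stratum.

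Section~\ref{sec:setup} introduces holonomy, the models and the strata. Section~\ref{sec:atiyahclass} treats the logarithmic Atiyah class, and Section~\ref{sec:split} proves Theorem~\ref{thm:atiyah}. Section~\ref{sec:core} classifies surfaces and pairs with smooth boundary. Section~\ref{sec:general} proves Theorems~\ref{thm:holonomy} and~\ref{thm:irreducible}. Section~\ref{sec:applications} specializes them to classical geometries and discusses the trivial summand.

\section{Holonomy, model pairs and boundary strata}\label{sec:setup}

We work over $\C$, and reductive groups need not be connected. We use the Lefschetz hyperplane theorem, Kodaira--Nakano vanishing, and the Krull--Schmidt theorem for vector bundles \cite{Atiyah56}, as well as the following three results.

\begin{theorem}\label{thm:classical}
Let $Y$ be a connected projective manifold of dimension $d\ge2$ and let $H$ be an ample line bundle.
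\begin{enumerate}
\item \textup{(Kobayashi--Ochiai \cite{KO73})} If $-K_Y\equiv rH$ with $r\ge d+1$, then $(Y,H)\simeq(\PP^d,\OO(1))$.
\item \textup{(Wahl \cite{Wahl83})} If $H^0(Y,T_Y\otimes H^{-1})\ne0$, then $(Y,H)\simeq(\PP^d,\OO(1))$.
\item \textup{(Wi\'sniewski \cite{Wisniewski90})} If $-K_Y\equiv rH$ with $r\ge d/2+1$ and $\rho(Y)\ge2$, then $d$ is even and $Y\simeq\PP^{d/2}\times\PP^{d/2}$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:ascend}
If $\PP^m$, $m\ge2$, is an ample divisor in a projective manifold $Y$, then $Y\simeq\PP^{m+1}$ and the divisor is a hyperplane.
\end{lemma}

\begin{proof}
By Lefschetz, $H^2(Y,\Z)\to H^2(\PP^m,\Z)$ is injective with torsion-free cokernel, hence bijective. Let $H$ be the ample generator and let $aH$ be the class of the divisor. Adjunction gives $-K_Y\equiv(m+1+a)H$. Now apply Theorem~\ref{thm:classical}(1).
\end{proof}

The next lemma is due to Bogomolov \cite{Bogomolov94}. We recall the argument.

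\begin{lemma}\label{lem:bogomolov}
Let $F$ be a vector bundle of rank $r$ on a connected projective manifold $X$. If its structure group reduces to two reductive subgroups $G,H\subset\GL_r$, then it reduces to a reductive subgroup of the form $G\cap gHg^{-1}$.
\end{lemma}

\begin{proof}
Let $P$ be the principal $G$-bundle. The reduction to $H$ is a $G$-equivariant map from $P$ to the affine variety $M=\GL_r/H$. The induced map $X\to M/\!/G$ is constant, so $P$ maps into a single fiber of $M\to M/\!/G$. By Luna's slice theorem \cite{Luna73}, this fiber maps equivariantly onto its closed orbit $G/K$, and $K$ is reductive. Hence $P$ reduces to $K$, which is the stabilizer of a point of $M$.
\end{proof}

Thus a minimal reductive structure group $\Hol(F)$ is unique up to conjugacy, and a reductive group is a structure group of $F$ exactly when it contains a conjugate of $\Hol(F)$. Inclusions between holonomy groups are understood up to conjugacy. In particular, $F$ is indecomposable if and only if $\Hol(F)$ is irreducible, and $\Hol(f^*F)\subset\Hol(F)$ for every morphism $f$ of connected projective manifolds.

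\begin{lemma}\label{lem:holprops}
One has $\Hol(F\oplus\OO_X^{\oplus b})=\Hol(F)\times\{I_b\}$. Moreover, there is a connected finite \'etale cover $\pi:X'\to X$ such that $\Hol(\pi^*F)$ is connected.
\end{lemma}

\begin{proof}
The holonomy of $F\oplus\OO_X^{\oplus b}$ has the form $K\times\{I_b\}$ with $K\subset\Hol(F)$. Then $F\oplus\OO_X^{\oplus b}\simeq F'\oplus\OO_X^{\oplus b}$, where $F'$ has structure group $K$. By Krull--Schmidt $F'\simeq F$, so $K=\Hol(F)$.

Choose a cover on which the holonomy $G$ has the least possible dimension, and let $P$ be the corresponding $G$-bundle. On a component of $P/G^\circ$ the holonomy is contained in $G^\circ$ and has the same dimension. It therefore equals $G^\circ$.
\end{proof}

We next describe the structures carried by the models.

\begin{proposition}\label{prop:linear}
For a linear pair, $T_X(-\log\Delta)\simeq\OO(1)^{\oplus(n+1-k)}\oplus\OO^{\oplus(k-1)}$, and the holonomy is $T_k$.
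\end{proposition}

\begin{proof}
The Euler sequence $0\to\OO\to\OO^{\oplus k}\oplus\OO(1)^{\oplus(n+1-k)}\to T_X(-\log\Delta)\to0$ splits, because the first $k$ entries of the first map equal $1$. So $T_k$ is a structure group. It is trivial if $k=n+1$. If $k\le n$, its proper closed subgroups are finite, and these are excluded because $c_1\ne0$.
\end{proof}

\begin{proposition}\label{prop:incidence}
For an incidence pair, $T_X(-\log\Delta)$ carries a nondegenerate alternating form with values in $\OO_X(\Delta)$.
\end{proposition}

\begin{proof}
In suitable coordinates $\Delta=\{f=0\}$ with $f=\sum_{i=0}^m x_iy_i$. Put $\alpha=\sum y_i\,dx_i$. A change of affine chart alters $\alpha/f$ by a closed form. Hence
$$
\omega:=d\Bigl(\frac{\alpha}{f}\Bigr)=\frac1f\Bigl(d\alpha-\frac{df}{f}\wedge\alpha\Bigr)
$$
is a global section of $\Om^2_X(\log\Delta)\otimes\OO_X(\Delta)$. At the origin of the chart $x_0=y_0=1$ it equals $\sum_{i\ge1}dy_i\wedge dx_i$. Thus $\omega^m$ is a nonzero section of $\OO_X(K_X+(m+1)\Delta)\simeq\OO_X$, and it vanishes nowhere.
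\end{proof}

Now let $(X,\Delta)$ be a proportional pair and $E:=T_X(-\log\Delta)$. Every $\Delta_i$ is ample, so its preimage in a connected finite \'etale cover is connected. Such a cover is therefore a proportional pair with the same number $k$. If the cover is a linear or an incidence pair, then it has $\chi(\OO)=1$, and its degree is one.

In the residue sequence
\begin{equation}\label{eq:residue}
0\to\Om_X^1\to E^\vee\to\bigoplus_{i=1}^k\OO_{\Delta_i}\to0
\end{equation}
the connecting homomorphism sends $1\in H^0(\OO_{\Delta_i})$ to the class of $\Delta_i$. Since these classes are proportional, for $i<k$ we can choose
$$
\eta_i\in H^0\bigl(X,\Om_X^1(\log(\Delta_i+\Delta_k))\bigr)
$$
with residue $1$ along $\Delta_i$. If $x_i$ is a local equation of $\Delta_i$, the field $x_i\partial/\partial x_i$ restricts to a canonical nowhere vanishing section of $E|_{\Delta_i}$, the \emph{Euler section}. Pairing a logarithmic form with it gives the residue.

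For $0\le j\le\min(k-1,n-1)$ set
$$
Y_j:=\Delta_1\cap\cdots\cap\Delta_j,\qquad \Gamma_j:=(\Delta_{j+1}+\cdots+\Delta_k)|_{Y_j},
$$
with $Y_0=X$. The manifold $Y_j$ is connected of dimension $n-j$. If $n-j\ge2$, then $(Y_j,\Gamma_j)$ is a proportional pair by adjunction. The kernel of $E|_{Y_j}\to T_{Y_j}(-\log\Gamma_j)$ is freely generated by the first $j$ Euler sections, and $\eta_1,\dots,\eta_j$ are dual to them. Hence
\begin{equation}\label{eq:stratum}
E|_{Y_j}\simeq T_{Y_j}(-\log\Gamma_j)\oplus\OO_{Y_j}^{\oplus j},
\end{equation}
where the second projection is $(\eta_1,\dots,\eta_j)$.

\begin{definition}
The \emph{core} of $(X,\Delta)$ is the pair $(Y_j,\Gamma_j)$ with $j=\min(k-1,n-2)$.
\end{definition}

The core is a surface or has smooth boundary.

\section{The logarithmic Atiyah class}\label{sec:atiyahclass}

Let $V$ be a vector space. The prolongations of a Lie algebra $\fg\subset\End(V)$ are
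$$
\fg^{(p)}:=(\Sym^pV^\vee\otimes\fg)\cap(\Sym^{p+1}V^\vee\otimes V).
$$
We use the following classification, due to Cartan and Kobayashi--Nagano \cite{KN65}.

\begin{theorem}\label{thm:KN}
Let $\fg\subset\End(V)$ be irreducible, with $\dim V\ge2$. Then one of the following holds:
\begin{enumerate}
\item $\fg$ is $\mathfrak{sl}(V)$, $\mathfrak{gl}(V)$, $\mathfrak{sp}(V)$ or $\mathfrak{gsp}(V)$;
\item $\fg^{(1)}=0$;
\item $\fg^{(2)}=0$, and $V\oplus\fg\oplus\fg^{(1)}$ is a simple Lie algebra graded in degrees $-1,0,1$.
\end{enumerate}
\end{theorem}

Two consequences will be needed. First, if $\fg$ contains an element $\varphi\otimes v$ of rank one, then $\varphi^{p+1}\otimes v\in\fg^{(p)}$ for all $p$, so $\fg$ is of type (1). Second, for types (2) and (3) the trace map $\fg^{(1)}\subset V^\vee\otimes\fg\to V^\vee$ is injective. Indeed, in type (3) let $B$ be the Killing form and $z$ the grading element. For $\gamma\in\fg^{(1)}$ and $v\in V$,
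$$
-2\tr\bigl([\gamma,v]|_V\bigr)=B(z,[\gamma,v])=B(\gamma,v),
$$
and $B$ pairs $\fg^{(1)}$ perfectly with $V$.

Let $E=T_X(-\log\Delta)$. Differences of local logarithmic connections on $E$ define a class $\at^{\log}(E)\in H^1(X,E^\vee\otimes\End E)$. It vanishes exactly when $E$ has a global connection with logarithmic poles along $\Delta$. Its trace is the image of $c_1(E)$ in $H^1(X,E^\vee)$. By \eqref{eq:residue},
\begin{equation}\label{eq:tracezero}
\tr\at^{\log}(E)=0\qquad\text{for a proportional pair.}
\end{equation}
The next lemma is the logarithmic form of a standard use of the symmetry of the Atiyah class; compare \cite{KO81,Kapranov99,Beauville00}.

\begin{lemma}\label{lem:prolongation}
Suppose that $E$ has a reductive structure group $G\subset\GL(V)$, and let $\fg^{(1)}_E$ be the bundle associated with the $G$-module $\fg^{(1)}$. Then $\at^{\log}(E)$ lies in the direct summand $H^1(X,\fg_E^{(1)})$.
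\end{lemma}

\begin{proof}
Locally $E$ has a frame of commuting fields $x_i\partial/\partial x_i$, $\partial/\partial x_l$. Declaring it parallel gives a torsion-free logarithmic connection. The difference of two torsion-free connections is symmetric, so $\at^{\log}(E)$ has a representative with values in $\Sym^2E^\vee\otimes E$. Local $G$-connections give another representative, with values in the bundle associated with $V^\vee\otimes\fg$. Since $G$ is reductive, we can write
$$
V^\vee\otimes\End V=\fg^{(1)}\oplus W_1\oplus W_2\oplus W_3
$$
as $G$-modules, with $\Sym^2V^\vee\otimes V=\fg^{(1)}\oplus W_1$ and $V^\vee\otimes\fg=\fg^{(1)}\oplus W_2$. The cohomology splits accordingly, and the components of the class along $W_1,W_2,W_3$ vanish.
\end{proof}

\begin{corollary}\label{cor:connection}
Let $(X,\Delta)$ be a proportional pair. If $E$ has a connected irreducible reductive structure group of type \textup{(2)} or \textup{(3)} in Theorem~\ref{thm:KN}, then $E$ has a logarithmic connection.
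\end{corollary}

\begin{proof}
The trace $\fg^{(1)}\to V^\vee$ is a split injection of $G$-modules, so $H^1(X,\fg_E^{(1)})\to H^1(X,E^\vee)$ is injective. Apply Lemma~\ref{lem:prolongation} and \eqref{eq:tracezero}.
\end{proof}

\section{Splittings of the Atiyah bundle}\label{sec:split}

We view $\At(L)$ as the sheaf of $\C^*$-invariant vector fields on the complement of the zero section of $L$. It fits into
$$
0\longrightarrow\OO_S\cdot e\longrightarrow\At(L)\overset{\sigma}{\longrightarrow}T_S\longrightarrow0,
$$
where $e$ is the Euler field. Throughout this section $L$ is ample and $\dim S=d$.

Given a splitting $\At(L)=A_1\oplus A_2$ with ranks $a_1,a_2\ge1$, write $e=e_1+e_2$ and let $Z_i$ be the zero set of $e_i$. Thus $a_1+a_2=d+1$, and $Z_1\cap Z_2=\varnothing$. The following is an instance of Bott's vanishing argument \cite{Bott70}.

\begin{lemma}\label{lem:bott}
Every compact submanifold of $S\setminus Z_2$ has dimension at most $a_2-1$. In particular $Z_2\ne\varnothing$. The same holds with the indices exchanged.
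\end{lemma}

\begin{proof}
On $U=S\setminus Z_2$ the map $\sigma$ embeds $A_1$ as a subbundle of $T_U$, over which the Atiyah sequence splits. Hence $c_1(L)\in H^1(U,\Om^1_U)$ comes from $H^1(U,K)$, where $K=\ker(\Om_U^1\to A_1^\vee)$ has rank $a_2-1$. So $c_1(L)^{a_2}=0$ in $H^{a_2}(U,\Om_U^{a_2})$. Since $L$ is ample, the bound follows. As $a_2\le d$, the set $U$ cannot be all of $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:atiyah}]
Let $\widehat G$ be the identity component of the group of automorphisms of $L$ covering automorphisms of $S$. It is a linear algebraic group with Lie algebra $H^0(S,\At(L))$. Fix a maximal torus $T\subset\widehat G$.

\smallskip
\noindent\emph{Step 1: an invariant splitting.}
The torus $T$ acts on $\At(L)$ and normalizes the connected linear algebraic group $\Aut(\At(L))$ of bundle automorphisms. Let $T'$ be a maximal torus of $\Aut(\At(L))\rtimes T$ containing $T$. Then $T'\cap\Aut(\At(L))$ is a maximal torus of $\Aut(\At(L))$. It has dimension at least two, because $\At(L)$ is decomposable. Its weight spaces give a nontrivial $T$-invariant splitting $\At(L)=A_1\oplus A_2$. We use the notation above for this splitting.

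\smallskip
\noindent\emph{Step 2: an action with two fixed components.}
The section $e_1$ is $T$-invariant. Its Jordan decomposition is therefore $e_1=t+u$, with $t\in\operatorname{Lie}T$ and $u$ nilpotent and commuting with $T$. Let $T^*\subset T$ be the smallest subtorus whose Lie algebra contains $t$. A character of $T^*$ is determined by its value on $t$.

The vector field $v=\sigma(e_1)=-\sigma(e_2)$ vanishes at $x$ exactly when $e_1(x)\in\C e(x)$, that is, when $x\in Z_1\cup Z_2$. Such a point is fixed by both Jordan parts, hence by $T^*$. The element $t$ acts on $L_x$ with weight $0$ if $x\in Z_1$ and with weight $1$ if $x\in Z_2$. Conversely, the unipotent group $\exp(\C u)$ has a fixed point on each component of $S^{T^*}$, and that point is a zero of $v$. By Lemma~\ref{lem:bott}, exactly two characters of $T^*$ occur on the fibers of $L$ over $S^{T^*}$: the trivial one, and one character $\chi\ne0$.

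For a linearized $\C^*$-action, the weight of an ample line bundle changes strictly, and always in the same direction, from one end of a nontrivial orbit to the other. A one-parameter subgroup of $\ker\chi$ has weight zero on all its fixed components, since each contains a $T^*$-fixed point. It thus acts trivially on $S$ and on $L$. Hence $T^*\simeq\C^*$.

By \cite{BB73}, a fixed component other than the source and the sink has both incoming and outgoing orbits. It would carry a third weight. So there are just two fixed components, $S_1\supset Z_1$ and $S_2\supset Z_2$. The nonempty set $Z_1$ has dimension at least $d-a_1=a_2-1$, while $\dim S_1\le a_2-1$ by Lemma~\ref{lem:bott}. Arguing likewise for $S_2$, we get
$$
S_1=Z_1,\quad \dim S_1=a_2-1,\qquad S_2=Z_2,\quad\dim S_2=a_1-1.
$$

\smallskip
\noindent\emph{Step 3: the weights.}
Let $x\in S_1$. The sum $N_x\subset T_xS$ of the nonzero weight spaces has dimension $a_1$. The linear part of $v$ at $x$ is invertible on $N_x$. Since $e_1(x)=0$, its image lies in $\sigma(A_{1,x})$. Thus $\sigma$ maps $A_{1,x}$ isomorphically onto $N_x$, and $T^*$ acts trivially on $A_{2,x}$. In the same way, at a point $y\in S_2$ we have $A_{2,y}\simeq N_y$, and the action on $A_{1,y}$ is trivial.

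Elements of $T^*$ acting trivially on $S$ act trivially on $\At(L)$. We may thus pass to the effective $\C^*$-action on $S$, oriented so that $S_1$ is the source. Let $z\in S^\circ:=S\setminus(S_1\cup S_2)$, with stabilizer $\mu$ and orbit closure $C$. The representations of the finite group $\mu$ on the fibers of $A_1$ and $A_2$ are constant along $C$, and each is trivial at one end. So $\mu$ acts trivially on $T_zS$, and hence on $S$. The action on $S^\circ$ is therefore free. Consequently the normal weights are all $1$ along $S_1$ and all $-1$ along $S_2$.

Each orbit closure $C$ is now a smooth rational curve. Equivariant bundles on $\PP^1$ split equivariantly, so the weights give $\At(L)|_C\simeq\OO(1)^{\oplus(d+1)}$. It follows that $-K_S\cdot C=d+1$. The normal bundle $N_C$ is an ample quotient of degree $d-1$, so $N_C\simeq\OO(1)^{\oplus(d-1)}$.

\smallskip
\noindent\emph{Step 4: the canonical class.}
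If $d=1$, then $S=C$. Suppose $d\ge2$. If $a_1=1$, then $S_2$ is a point and $S\setminus S_1\simeq\C^d$. Thus $\Pic S=\Z\cdot S_1$ with $S_1\cdot C=1$, and $-K_S=(d+1)S_1$. The case $a_2=1$ is symmetric.

Let $a_1,a_2\ge2$. By \cite{BB73}, the two limit maps make $B=S^\circ/\C^*$ a $\PP^{a_1-1}$-bundle over $S_1$ and a $\PP^{a_2-1}$-bundle over $S_2$. A tangent vector killed by both projections gives a section of some $N_C$ vanishing at both ends of $C$, and so it is zero. Hence every fiber $\PP^{a_1-1}$ of $B\to S_1$ is \'etale over $S_2$. It maps isomorphically, since $\chi(\OO_{\PP^{a_1-1}})=1$. Therefore
$$
B\simeq S_1\times S_2\simeq\PP^{a_2-1}\times\PP^{a_1-1}.
$$
By the values of the normal weights, the $\C^*$-bundle $S^\circ\to B$ has bidegree $\pm(1,-1)$. The complement of $S^\circ$ has codimension at least two, so $\Pic S=\Pic B/\Z(1,-1)=\Z H$. Here $H$ is the common image of the two hyperplane classes; it is effective, hence ample. Since $K_{S^\circ}$ is the pull-back of $K_B$, we obtain $-K_S=(a_1+a_2)H=(d+1)H$.

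In every case Theorem~\ref{thm:classical}(1) gives $S\simeq\PP^d$.
\end{proof}

Let $\Gamma\subset Y$ be a smooth divisor with normal bundle $L$. Linearizing logarithmic vector fields along $\Gamma$ gives
\begin{equation}\label{eq:boundary}
T_Y(-\log\Gamma)|_\Gamma\simeq\At(L),
\end{equation}
and the Euler section corresponds to $e$. With Lemma~\ref{lem:ascend} we obtain the following, with no assumption on $K_Y$.

\begin{corollary}\label{cor:split}
Let $\Gamma$ be a smooth ample divisor in a connected projective manifold $Y$ of dimension $d\ge3$. If $T_Y(-\log\Gamma)$ is decomposable, then $Y\simeq\PP^d$ and $\Gamma$ is a hyperplane.
\end{corollary}

\section{Classification of surfaces and of pairs with smooth boundary}\label{sec:core}

In this section $(Y,\Gamma)$ is a proportional pair of dimension $d$, and $E_Y:=T_Y(-\log\Gamma)$.

\subsection*{The case $d=2$}

\begin{proposition}\label{prop:surface}
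If $d=2$ and $E_Y$ is decomposable, then $(Y,\Gamma)$ is a linear pair.
\end{proposition}

\begin{proof}
Write $E_Y=M_1\oplus M_2$, and apply Lemma~\ref{lem:prolongation} to the diagonal torus. It shows that the image of $c_1(M_i)$ in $H^1(Y,E_Y^\vee)$ lies in the summand $H^1(Y,M_i^{-1})$. The two images add up to zero by \eqref{eq:tracezero}, so both vanish. By \eqref{eq:residue}, each $M_i$ is numerically proportional to $\Gamma$.

Suppose that some $M_i$ is ample. By Wahl's theorem $Y\simeq\PP^2$ and $M_i\simeq\OO(1)$. Then $M_i\subset T_Y$ is the foliation by the lines through a point. The curve $\Gamma$ is invariant and has normal crossings, so it consists of one or two lines.

Suppose now that neither is ample. Then $K_Y+\Gamma$ is ample or numerically trivial. If $\Gamma$ were smooth, \eqref{eq:boundary} and Theorem~\ref{thm:atiyah} would give $\Gamma\simeq\PP^1$ and $(K_Y+\Gamma)\cdot\Gamma=-2$. Hence $\Gamma$ has $k\ge2$ components. By \eqref{eq:stratum} with $j=1$, one of the $M_i$ is trivial on a component of $\Gamma$, and so it is numerically trivial. Therefore
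$$
\chi_{\mathrm{top}}(Y\setminus\Gamma)=c_2(E_Y)=M_1\cdot M_2=0.
$$
If $K_Y+\Gamma$ is ample, this contradicts the inequality $(K_Y+\Gamma)^2\le3\chi_{\mathrm{top}}(Y\setminus\Gamma)$ of \cite{Miyaoka84}. So $K_Y+\Gamma\equiv0$ and $Y$ is a del Pezzo surface. Any two components of $\Gamma$ meet. By adjunction, each component is rational and meets the rest in two points. Thus $k\le3$ and $\chi_{\mathrm{top}}(Y)=\chi_{\mathrm{top}}(\Gamma)=k$. This forces $Y\simeq\PP^2$ and $k=3$, so $\Gamma$ is a triangle of lines.
\end{proof}

\subsection*{The case of a smooth boundary}

\begin{proposition}\label{prop:connection}
Assume that $d\ge3$, that $\Gamma$ is smooth, and that $E_Y$ has a logarithmic connection. Then $Y\simeq\PP^d$ and $\Gamma$ is a hyperplane.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:ascend} it suffices to show that $\Gamma$ is a projective space. Let $L$ be its normal bundle and put $A=E_Y|_\Gamma\simeq\At(L)$. By Theorem~\ref{thm:atiyah} we may assume that $A$ is indecomposable.

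The connection allows sections of $A$ to be differentiated along $\At(L)$. Differentiation along $e$ is the residue $R\in H^0(\Gamma,\End A)$. Local splittings of the Atiyah sequence then give local connections on $A$. Their differences are the differences of the splittings, multiplied by $R$. After changing the sign of $R$ if necessary, the ordinary Atiyah class is
\begin{equation}\label{eq:atR}
\at(A)=c_1(L)\otimes R.
\end{equation}
The characteristic polynomial of $R$ is constant and $A$ is indecomposable, so $R$ has a single eigenvalue $\alpha$. Taking traces of powers in \eqref{eq:atR} gives
$$
c_1(\Gamma)=d\alpha\,c_1(L),\qquad c_2(\Gamma)=\binom d2\alpha^2c_1(L)^2.
$$
In particular $\alpha\in\Q$, and $2(m+1)c_2(\Gamma)=m\,c_1(\Gamma)^2$ with $m=\dim\Gamma=d-1\ge2$.

Suppose $\alpha\le0$. By Yau's theorems \cite{Yau77}, $\Gamma$ is covered by the ball if $\alpha<0$, and by a complex torus if $\alpha=0$. So $\Gamma$ is aspherical. This is excluded by an argument of Sommese \cite{Sommese76}. Since $\pi_1(\Gamma)=\pi_1(Y)$, there is a continuous map $r:Y\to\Gamma$ whose restriction to $\Gamma$ is homotopic to the identity. The restriction $H^2(Y,\Q)\to H^2(\Gamma,\Q)$ is injective, so an ample class $h$ equals $r^*(h|_\Gamma)$. Then $h^d=0$, which is absurd.

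Hence $\alpha>0$ and $\Gamma$ is Fano. Let $f:\PP^1\to\Gamma$ be nonconstant, and write $f^*A=\bigoplus_a\OO(a)^{\oplus m_a}$. The endomorphism $f^*R$ is block triangular, and each diagonal block has only the eigenvalue $\alpha$. Taking the trace of the pull-back of \eqref{eq:atR} on each block gives $am_a=\alpha m_a\deg f^*L$. So $f^*A$ is ample, and so is its quotient $f^*T_\Gamma$. A Fano manifold whose tangent bundle is ample on every rational curve is a projective space by Mori's theorem \cite{Mori79}; see \cite[Theorem~V.3.2]{Kollar96}.
\end{proof}

\begin{proposition}\label{prop:symplectic}
Assume that $d=2m\ge4$, that $\Gamma$ is smooth, and that $E_Y$ has a nondegenerate alternating form $\omega$ with values in a line bundle $N$. Then $(Y,\Gamma)$ is a linear pair or an incidence pair.
\end{proposition}

\begin{proof}
The Pfaffian gives $-(K_Y+\Gamma)=mN$, so $N$ is proportional to $\Gamma$. The form $\omega(e,\cdot)$ kills $e$, and thus defines a nonzero section of $\Om^1_\Gamma\otimes N$. By Nakano vanishing, $N^{-1}$ is not ample. If $N\equiv0$, then $Y$ is Fano, $N$ is trivial and $\Gamma$ is simply connected, which again excludes such a section. Hence $N$ is ample and $Y$ is Fano. Write $N=\nu H$ and $\Gamma=\gamma H$, with $H$ a primitive ample class and $\nu,\gamma$ positive integers. Then
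$$
-K_Y=(m\nu+\gamma)H.
$$

If $\rho(Y)\ge2$, Theorem~\ref{thm:classical}(3) gives $Y\simeq\PP^m\times\PP^m$ and $\nu=\gamma=1$. This is the incidence pair. If $\nu\ge2$, Theorem~\ref{thm:classical}(1) gives $Y\simeq\PP^d$ and $\gamma=1$.

It remains to treat $\rho(Y)=1$ and $\nu=1$. By self-duality,
$$
H^1\bigl(Y,E_Y(-\Gamma)\bigr)\simeq H^1\bigl(Y,\Om_Y^1(\log\Gamma)\otimes H^{1-\gamma}\bigr).
$$
This group vanishes by \eqref{eq:residue}. For $\gamma\ge2$ use Kodaira--Nakano vanishing on $Y$ and $\Gamma$. For $\gamma=1$ use that $H^1(Y,\Om^1_Y)$ is spanned by the class of $\Gamma$ and that $H^1(\Gamma,\OO_\Gamma)=0$. Hence $e$ extends to a section of $E_Y$. As an ordinary vector field this section is nonzero and vanishes along $\Gamma$. By Wahl's theorem the pair is linear.
\end{proof}

\begin{theorem}\label{thm:core}
Assume that $d=2$ or that $\Gamma$ is smooth. Then $(Y,\Gamma)$ is a linear pair, or it is an incidence pair and $\Hol(E_Y)=\GSp_d$, or $\Hol(E_Y)\supset\SL_d$.
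\end{theorem}

\begin{proof}
Holonomy can only decrease on a finite \'etale cover, and the models cover no other pair. By Lemma~\ref{lem:holprops} we may assume that $G=\Hol(E_Y)$ is connected. Suppose that the pair is not linear and that $G\not\supset\SL_d$. By Proposition~\ref{prop:surface} and Corollary~\ref{cor:split}, $G$ is irreducible. In particular $d\ge3$. Corollary~\ref{cor:connection} and Proposition~\ref{prop:connection} exclude types (2) and (3) of Theorem~\ref{thm:KN}. So $G$ is $\Sp_d$ or $\GSp_d$, and Proposition~\ref{prop:symplectic} gives the incidence pair. There $c_1(E_Y)\ne0$, so $G=\GSp_d$.
\end{proof}

By Proposition~\ref{prop:incidence}, every incidence pair falls under the second alternative.

\section{Classification for an arbitrary boundary}\label{sec:general}

\begin{lemma}\label{lem:KS}
Let $A$ be an indecomposable bundle of rank at least two on a connected projective manifold. If $\OO^{\oplus c}\to A\oplus\OO^{\oplus j}$ is a split injection, then its component $\OO^{\oplus c}\to\OO^{\oplus j}$ is injective.
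\end{lemma}

\begin{proof}
This component is a constant matrix. A nonzero vector in its kernel would exhibit $\OO$ as a direct summand of $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:holonomy}]
The holonomy of the models was computed in Proposition~\ref{prop:linear} and Theorem~\ref{thm:core}. By Lemma~\ref{lem:holprops}, the three cases have different holonomy groups, so they exclude each other. Assume that $(X,\Delta)$ is not a model. In Steps 1--3 we also assume that $\Hol(E)$ is connected.

\smallskip
\noindent\emph{Step 1: the core.}
Let $(Y,\Gamma)=(Y_j,\Gamma_j)$ be the core, of dimension $d=n-j$. Suppose that it is linear. Then Lemma~\ref{lem:ascend}, applied repeatedly, shows that each $Y_i$ is a hyperplane in $Y_{i-1}$ and that $X\simeq\PP^n$. Every $\Delta_i$ then has degree one and $k\le n+1$, so $(X,\Delta)$ is linear, contrary to our assumption.

Suppose that the core is an incidence pair, with $d=2m$. Then $j\ge1$, and $Y$ is an ample divisor in $Y_{j-1}$ with normal bundle $\OO(a,a)$, $a\ge1$. By Lefschetz and adjunction, $Y_{j-1}$ has Picard number two and index at least $m+2$. Its dimension is $2m+1$, which contradicts Theorem~\ref{thm:classical}(3).

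By Theorem~\ref{thm:core}, $\Hol(E_Y)\supset\SL_d$. In particular $E_Y$ is indecomposable. This step did not use the connectedness of $\Hol(E)$.

\smallskip
\noindent\emph{Step 2: the trivial summand.}
Decompose $E$ into indecomposable bundles and compare with \eqref{eq:stratum}. By Krull--Schmidt we can write $E=E_0\oplus F$, where $E_0$ is indecomposable and
$$
E_0|_Y\simeq E_Y\oplus\OO_Y^{\oplus c},\qquad F|_Y\simeq\OO_Y^{\oplus b},\qquad b+c=j.
$$
By Lemma~\ref{lem:KS}, suitable linear combinations $\eta'_1,\dots,\eta'_b$ of $\eta_1,\dots,\eta_j$ define a map $F\to\OO_X^{\oplus b}$ which is an isomorphism along $Y$. The zero divisor of its determinant misses $Y$. But $Y$ is a positive-dimensional intersection of ample divisors, so it meets every nonzero effective divisor. Hence the map is an isomorphism. In particular there are sections
\begin{equation}\label{eq:dual}
\xi_1,\dots,\xi_b\in H^0(X,E)\qquad\text{with}\qquad\eta'_i(\xi_l)=\delta_{il}.
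\end{equation}

\smallskip
\noindent\emph{Step 3: the other summand.}
The group $G=\Hol(E_0)$ is irreducible, and it is connected by Lemma~\ref{lem:holprops}. It contains $\Hol(E_0|_Y)\supset\SL_d\times\{I_c\}$, so its Lie algebra contains an element of rank one. By Theorem~\ref{thm:KN}, either $G\supset\SL_{n-b}$, or $G\subset\GSp_{n-b}$ with $n-b\ge4$.

Assume the latter. Then $c>0$, since $\SL_{n-b}\not\subset\GSp_{n-b}$. There is an isomorphism $E_0\simeq E_0^\vee\otimes N$ for some line bundle $N$, and Krull--Schmidt gives $N|_Y\simeq\OO_Y$. Since $-2(K_X+\Delta)\equiv(n-b)N$, proportionality gives $K_X+\Delta\equiv N\equiv0$. So $X$ is Fano and $N$ is trivial.

By Lemma~\ref{lem:KS}, linear combinations of the $\eta_i$ define a map $\varphi:E_0\to\OO_X^{\oplus c}$ whose restriction to $Y$ is a split surjection. The kernel of this restriction is isomorphic to $E_Y$. The transpose of $\varphi$ gives a map $\psi:\OO_X^{\oplus c}\to E_0^\vee\simeq E_0$ which is a split injection on $Y$. By Lemma~\ref{lem:KS} again, the constant matrix $\varphi\psi$ is invertible. Thus $\OO_X^{\oplus c}$ is a proper direct summand of $E_0$, a contradiction. Hence $\Hol(E_0)\supset\SL_{n-b}$.

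\smallskip
\noindent\emph{Step 4: descent.}
In general, take a cover $\pi:X'\to X$ on which the holonomy is connected. The covering pair is not a model. Apply Steps 1--3 to it, with the forms $\pi^*\eta_i$. We obtain $\pi^*E\simeq E_0'\oplus\OO_{X'}^{\oplus b}$ and sections as in \eqref{eq:dual}. Their traces under $\pi$, divided by $\deg\pi$, satisfy \eqref{eq:dual} on $X$. So $E\simeq E_0\oplus\OO_X^{\oplus b}$, and $\pi^*E_0\simeq E_0'$ by Krull--Schmidt. Hence $\Hol(E_0)\supset\Hol(E_0')\supset\SL_{n-b}$. Finally $b\le j=\min(k-1,n-2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irreducible}]
The group $G$ is a structure group exactly when it contains a conjugate of $\Hol(E)$. This settles linear pairs. In cases (2) and (3) of Theorem~\ref{thm:holonomy}, the Lie algebra of a structure group $G$ contains an element of rank one. By Theorem~\ref{thm:KN} and the assumption $G\not\supset\SL_n$, we then have $n\ge4$ and $G^\circ\in\{\Sp_n,\GSp_n\}$. Since $\GSp_n$ is the normalizer of $\Sp_n$, it follows that $G\subset\GSp_n$. This settles incidence pairs. It remains to exclude a reduction to $\GSp_n$ in case (3).

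Such a reduction makes $\C^n$ a self-dual representation of $\SL_{n-b}\times\{I_b\}$, so $n-b=2$. Krull--Schmidt applied to $E\simeq E^\vee\otimes N$ shows that $N$ is trivial. Hence $E\simeq E^\vee$ and $K_X+\Delta\equiv0$. By Step~1 above, the core $(Y,\Gamma)$ is not linear and $E_Y$ is indecomposable. So $E_Y$ is a summand of $E_0|_Y$, which has rank two. Therefore $Y=Y_{n-2}$ is a del Pezzo surface, and $\Gamma$ has $k-n+2$ components.

By \eqref{eq:residue} and \eqref{eq:stratum},
$$
h^0(Y,E^\vee|_Y)=(k-n+1)+(n-2)=k-1.
$$
The restrictions of $\eta_1,\dots,\eta_{k-1}$ are independent, as one sees from their residues. Hence every section of $E^\vee|_Y$ extends to $X$. By self-duality the same holds for $E|_Y$.

Extend the Euler section of $\Delta_{n-2}$ from $Y$ to $X$. It induces a nonzero vector field on the threefold $Y_{n-3}$ which vanishes along $Y$ and is tangent to the boundary. By Wahl's theorem, $Y_{n-3}\simeq\PP^3$ and $Y$ is a plane. The corresponding section of $T_{\PP^3}(-1)$ defines the foliation by the lines through a point. The other boundary components of $Y_{n-3}$ are invariant, so they are cones. Being smooth, they are planes. Thus $\Gamma$ is an anticanonical union of lines in $\PP^2$, and the core is linear. This is a contradiction.
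\end{proof}

\section{Classical geometries and dual defective examples}\label{sec:applications}

\begin{corollary}\label{cor:geometries}
Let $(X,\Delta)$ be a proportional pair of dimension $n\ge3$.
\begin{enumerate}
\item The bundle $T_X(-\log\Delta)$ has a nondegenerate symmetric form with values in a line bundle if and only if the pair is linear with $k\in\{1,\frac n2+1,n+1\}$.
\item For $n$ even, it has a nondegenerate alternating form with values in a line bundle if and only if the pair is an incidence pair, or is linear with $k\in\{1,\frac n2+1,n+1\}$.
\item For $n=2m+1$, the pair has a logarithmic contact structure if and only if it is linear with $k=m+1$.
\end{enumerate}
\end{corollary}

\begin{proof}
The group $T_k$ preserves a nondegenerate bilinear form up to scale only when its weights are all equal, or when the weights $0$ and $1$ have the same multiplicity. In these cases the form can be chosen symmetric, and also alternating if $n$ is even. Moreover $\GSp_n$ preserves no nonzero symmetric form up to scale. So (1) and (2) follow from Theorem~\ref{thm:irreducible}.

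A logarithmic contact structure is a section $\theta\in H^0(X,E^\vee\otimes L)$, for a line bundle $L$, such that $\theta\wedge(d\theta)^m$ vanishes nowhere. Then $\det E\simeq L^{m+1}$, so $L$ has a logarithmic connection $\nabla$ by \eqref{eq:residue}. The two-form $d_\nabla\theta$ is nondegenerate on $\ker\theta$, and its kernel is a complementary line subbundle. Thus $L$ is a direct summand of $E$. It is not trivial, since global logarithmic forms are closed \cite{Deligne71}. By Theorem~\ref{thm:holonomy} the pair is linear and $L\simeq\OO(1)$. Comparing determinants gives $k=m+1$. Conversely, $\sum_{i=0}^m(y_i\,dx_i/x_i-dy_i)$ defines such a structure on $\PP^{2m+1}$ with boundary $\{x_0\cdots x_m=0\}$.
\end{proof}

Part (1) shows that the branch of Picard number one in \cite{CM26} consists of the example given there. Part (3) answers the question deferred in \cite{Langer24} for nonzero boundary. When the line bundle in (2) is trivial, one recovers the identification of the pair in \cite{LP14}.

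We end with the trivial summand in case (3) of Theorem~\ref{thm:holonomy}. Recall that $X\subset\PP^N$ is \emph{dual defective} if its dual variety has codimension at least two \cite{Ein86}.

\begin{proposition}
Let $(X,\Delta)$ be as in case \textup{(3)} of Theorem~\ref{thm:holonomy}, and assume that the $\Delta_i$ are hyperplane sections of an embedding $X\subset\PP^N$. If $b>0$, then $X$ is dual defective.
\end{proposition}

\begin{proof}
Let $s_i$ be a linear equation of $\Delta_i$, and take $\eta_i=d\log(s_i/s_k)$. By \eqref{eq:dual}, there are $\xi\in H^0(X,E)$ and $i<k$ such that the constant $\eta_i(\xi)$ is nonzero. The flow of $\xi$ rescales $s_i/s_k$. It therefore permutes transitively the members of the pencil $\langle s_i,s_k\rangle$ other than $\Delta_i$ and $\Delta_k$. Members close to $\Delta_i$ are smooth, so all members are smooth. The pencil is thus a line in $(\PP^N)^\vee$ which misses the dual variety.
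\end{proof}

\begin{example}
Let $X=\Gr(2,2l+1)$ with $l\ge2$, and let $x_0,\dots,x_l,y_1,\dots,y_l$ be coordinates on $\C^{2l+1}$. Let $\Delta_1$ and $\Delta_2$ be the hyperplane sections defined by
$$
\omega_1=\sum_{i=1}^l x_{i-1}\wedge y_i,\qquad \omega_2=\sum_{i=1}^l x_i\wedge y_i .
$$
Every nonzero form in their span has rank $2l$, so it defines a smooth hyperplane section. Hence $\Delta=\Delta_1+\Delta_2$ has simple normal crossings. Give $x_i$ weight $i$ and $y_i$ weight $-i$. Then $\omega_1$ and $\omega_2$ have weights $-1$ and $0$. The generator of this $\C^*$-action is a logarithmic vector field which pairs nontrivially with $d\log(\omega_1/\omega_2)$. By Theorem~\ref{thm:holonomy},
$$
T_X(-\log\Delta)\simeq E_0\oplus\OO_X,\qquad \Hol(E_0)\supset\SL_{4l-3}.
$$
\end{example}

\end{document}
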